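\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}{Remark}
\newtheorem*{mainthm}{Main Theorem}

\numberwithin{equation}{section}

\title{The Inhomogeneous Littlewood Problem in a Real Cubic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cassels asked for a pair of real numbers that satisfies Littlewood's conjecture with arbitrary shifts. Shapira showed that bases of totally real cubic fields give such pairs, but obtained no rate. We prove an effective statement for every real cubic field, with or without complex embeddings: the inhomogeneous Littlewood product can be made as small as $(\log\log q)^{-1/4+o(1)}$, uniformly in the shifts. For approximations of the type we construct, a power of $\log\log q$ is the best possible saving.
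\end{abstract}

\maketitle

\section{Introduction}

Littlewood's conjecture for cubic irrationals was first proved by Cassels and Swinnerton-Dyer \cite{CSD} in 1955. Let $\|x\|$ be the distance from $x$ to the nearest integer, and let $1,\alpha_1,\alpha_2$ be a basis of a real cubic field. They showed that $q\|q\alpha_1\|\|q\alpha_2\|$ takes arbitrarily small values. Peck \cite{Peck} used the units of the field to obtain the rate
\[
\liminf_{q\to\infty}\, q\log q\,\|q\alpha_1\|\|q\alpha_2\|<\infty .
\]

Cassels \cite[p.~307]{Cassels} asked whether there is any pair of real numbers such that
\begin{equation}\label{cassels}
\liminf_{|q|\to\infty}|q|\,\|q\alpha_1-\gamma_1\|\|q\alpha_2-\gamma_2\|=0\quad\text{for all }\gamma_1,\gamma_2\in\RR .
\end{equation}
Shapira \cite{Shapira} proved that \eqref{cassels} holds for almost every pair, and for every pair such that $1,\alpha_1,\alpha_2$ is a basis of a totally real cubic field. He also proved that it fails when $1,\alpha_1,\alpha_2$ are linearly dependent over $\QQ$. His argument rests on the rigidity of higher rank actions and gives no rate. Gorodnik and Vishe \cite{GV}, using the quantitative density theorem of Wang \cite{Wang}, gained a small power of the five times iterated logarithm for almost every pair. They remark that a specific pair could be treated if its orbit were known to have a quantitative recurrence property. To our knowledge, no rate in \eqref{cassels} has been obtained for an explicit pair. Shapira's theorem also leaves out the cubic fields of unit rank one, and so does not apply to $(\sqrt[3]{2},\sqrt[3]{4})$.

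We would like an inhomogeneous counterpart of Peck's theorem that is valid in every real cubic field. The problem concerns the values of a product of three linear forms on all translates of a fixed lattice. Multiplication by a unit preserves the lattice and permutes its translates, but it tilts the form belonging to $\alpha_1$. By Baker's theorem, any prescribed tilt $r$ is realized, up to an error $T^{-c}$, by a unit of size about $e^T$. So we may choose about $\log T$ binary digits of $r$ freely. It is then enough to find one value of $r$ that works for all translates at once.

We choose the digits in two stages, after reducing the translate to a single real parameter $x$. In the first stage we use a Fourier expansion over the dual lattice to show that the values of $x$ not yet dealt with cannot form large clusters. They therefore occupy very few short intervals. In the second stage, further digits of $r$ remove these intervals. No ergodic theory is needed, and the unit rank plays no role.

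We obtain the following.

\begin{mainthm}
Let $1,\alpha_1,\alpha_2$ be a basis of a real cubic field. There is an effectively computable constant $C$ with the following property. For all $\gamma_1,\gamma_2\in\RR$ and all $Q\ge C$ there is an integer $q$ with $\sqrt Q\le q\le Q$ such that
\begin{equation}\label{main}
q\,\|q\alpha_1-\gamma_1\|\,\|q\alpha_2-\gamma_2\|\le C\,\frac{\log\log\log q}{(\log\log q)^{1/4}}
\end{equation}
and
\begin{equation}\label{range}
\max_{i=1,2}\|q\alpha_i-\gamma_i\|\le q^{-1/2}\log q .
\end{equation}
\end{mainthm}

Together with Shapira's converse, this shows that two elements of a real cubic field satisfy \eqref{cassels} if and only if they form a basis with $1$. The double logarithm is forced by \eqref{range}: for suitable shifts, every large $q$ satisfying \eqref{range} has product $\gg(\log\log q)^{-2}$ (Theorem \ref{lower}). We do not determine the correct exponent between $1/4$ and $2$, and a better rate may well hold if \eqref{range} is dropped.

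There is a separate line of work on typical pairs, in which uniformity is required in one shift only. Logarithmic rates are known there; see Haynes, Jensen and Kristensen \cite{HJK}, Chow and Technau \cite{CT}, and Hauke, Shubin, Stefanescu and Zafeiropoulos \cite{HSSZ}. For recent work on Peck's homogeneous theorem, see \cite{BdM,DFH}. Our use of units follows Peck, and Proposition \ref{units} below is a version of a density lemma in \cite{GV}. The idea behind our first stage, that a large finite set becomes dense after a suitable dilation, appears in Alon and Peres \cite{AP} and, in a related form, in Bourgain, Lindenstrauss, Michel and Venkatesh \cite{BLMV}.

In Section 2 we attach a lattice to the basis and describe the action of the units. In Section 3 we construct the tilt and deduce the Main Theorem, along with its analogue for one linear form. Section 4 contains the lower bound.

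\section{Lattices Constructed from Real Cubic Fields}

Let $K\subset\RR$ be a cubic field with basis $\alpha_0=1,\alpha_1,\alpha_2$. Unless stated otherwise, implied constants depend only on this basis. All of them are effective.

Write $K\otimes\RR=\RR\times\cA$, where the first factor is the given embedding, and $\cA$ is $\RR\times\RR$ or $\CC$. For $\mu=(\mu_0,\mu')$ we have $\Tr\mu=\mu_0+\tr\mu'$, where $\tr$ is the trace of $\cA$ over $\RR$. Let $\omega_0,\omega_1,\omega_2$ be the dual basis for the trace form, and put
\[
M=\ZZ\omega_0+\ZZ\omega_1+\ZZ\omega_2,\qquad M^*=\ZZ+\ZZ\alpha_1+\ZZ\alpha_2 .
\]
If $\mu=q\omega_0+p_1\omega_1+p_2\omega_2$, then $q=\Tr\mu$ and $p_i=\Tr(\alpha_i\mu)$. Hence
\begin{equation}\label{dictionary}
q=\mu_0+\tr\mu',\qquad q\alpha_i-p_i=\ell_i(\mu'),\qquad\text{where }\ell_i(\zeta)=\tr\big((\alpha_i-\alpha_i')\zeta\big).
\end{equation}
The forms $\ell_1,\ell_2$ on $\cA$ are linearly independent, since the forms $q\alpha_i-p_i$ are. The element $\beta=\alpha_1-\alpha_1'$ of $\cA$ is invertible, since $\alpha_1$ has three distinct conjugates.

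We define coordinates $(z_1,z_2)$ of $\zeta\in\cA$, an element $h(y)\in\cA$ of norm one, and a function $r(y)$. In both cases $z_1=\tr(\beta\zeta)$. The rest is given by
\[
\begin{array}{llll}
\cA=\RR\times\RR: & z_2=-\beta^{(2)}\zeta^{(2)}, & h(y)=(e^{-y},e^{y}), & r(y)=e^{2y}-1,\\[2pt]
\cA=\CC: & z_2=2\,\mathrm{Im}(\beta\zeta), & h(y)=e^{iy}, & r(y)=\tan y .
\end{array}
\]
Let $Y=[0,\frac12\log2]$ in the first case and $Y=[0,\frac{\pi}{4}]$ in the second. Then $r$ maps $Y$ onto $[0,1]$, with derivative between $1$ and $4$. Moreover $\tr(\beta h(y)\zeta)$ equals $z_1-r(y)z_2$ multiplied by $e^{-y}$ or $\cos y$. So
\begin{equation}\label{tilt}
|\tr(\beta h(y)\zeta)|\le|z_1-r(y)z_2|\qquad(y\in Y).
\end{equation}

We use these coordinates to identify $\RR\times\cA$ with $\RR^3$, and we write $z=(z_0,z')$ and $|z'|=\max(|z_1|,|z_2|)$. Then $M$ becomes a lattice $\Lambda\subset\RR^3$. Let $\Lambda^*$ be its dual for the standard inner product.

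\begin{lemma}\label{dual}
Every nonzero $\xi\in\Lambda^*$ satisfies $|\xi_0|\,|\xi'|^2\gg1$.
\end{lemma}

\begin{proof}
As a linear functional, $\xi$ is $\mu\mapsto\Tr(\nu\mu)$ for some nonzero $\nu\in M^*$. Thus $\xi_0=\nu_0$ and $|\xi'|\asymp|\nu'|$. The norms of the nonzero elements of $M^*$ are nonzero rational numbers with bounded denominator.
\end{proof}

Let $\cU$ be the group of units $u$ such that $uM=M$ and $u$ is positive in every real embedding. It has finite index in the unit group. By Dirichlet's theorem,
\[
\Gamma=\{(t,y)\in\RR^2:\ (e^t,e^{-t/2}h(y))\in\cU\}
\]
is a lattice in $\RR^2$. (When $\cA=\CC$ it contains $(0,2\pi)$.) We need the following case of Baker's theorem.

\begin{thm}[\cite{Baker}, Theorem 3.1]\label{baker}
Let $\lambda_1,\lambda_2$ be complex numbers such that $e^{\lambda_1},e^{\lambda_2}$ are algebraic. There is an effectively computable $\kappa>0$ such that, for all integers $b_1,b_2$, either $b_1\lambda_1+b_2\lambda_2=0$ or
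\[
|b_1\lambda_1+b_2\lambda_2|\ge\max(2,|b_1|,|b_2|)^{-\kappa}.
\]
\end{thm}

\begin{prop}\label{units}
There is a constant $\kappa_1\ge1$ with the following property. Let $J\subset[0,1]$ be an interval of length $\eta$, where $0<\eta\le\frac12$, and let $T\in\RR$. Then some $(t,y)\in\Gamma$ satisfies $y\in Y$, $r(y)\in J$ and $|t-T|\le\eta^{-\kappa_1}$.
\end{prop}

\begin{proof}
By Minkowski's theorem there is a nonzero $(t_1,y_1)\in\Gamma$ with $|y_1|\le\eta/8$ and $|t_1|\ll1/\eta$. If $y_1=0$, two conjugates of the corresponding unit agree, so the unit is $1$ and $t_1=0$. Hence $y_1\ne0$.

For every $(t,y)\in\Gamma$, the number $2y$ (in the first case) or $2iy$ (in the second) is a logarithm of a quotient of two conjugates of a unit. Express $(t_1,y_1)$ in a fixed basis of $\Gamma$. The coefficients are $O(1/\eta)$, so Theorem \ref{baker} gives $|y_1|\gg\eta^{\kappa}$.

The preimage of $J$ in $Y$ is an interval of length at least $\eta/4$. Start at a point of $\Gamma$ within $O(1)$ of $(T,0)$. Adding $k(t_1,y_1)$, for a suitable integer $k=O(\eta^{-\kappa})$, moves the second coordinate into this interval. The first coordinate changes by $O(\eta^{-\kappa-1})$.
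\end{proof}

\section{Working with Arbitrary Shifts}

Our aim is the following covering statement. The only property of $\Lambda$ used in its proof is Lemma \ref{dual}.

\begin{prop}\label{cover}
There is a constant $C_0$ such that the following holds for all sufficiently small $\eps>0$. Put $Z=C_0\eps^{-4}\log^4(1/\eps)$. There is an interval $J\subset[0,1]$ of length $2^{-Z}$ such that, for every $r\in J$ and every $g\in\RR^3$, some $z\in\Lambda+g$ satisfies
\[
z_0\ge2^{-Z},\qquad z_0\,(1+|z_1-rz_2|)\,(1+|z'|)\le C_0\eps .
\]
\end{prop}

We work with the boxes
\begin{align*}
B_r(a,b,c)&=\{z:\ |z_0|\le a,\ |z_1-rz_2|\le b,\ |z_2|\le c\},\\
B_r^*(A,V,W)&=\{\xi:\ |\xi_0|\le A,\ |\xi_1|\le V,\ |\xi_2+r\xi_1|\le W\}.
\end{align*}
Put $e(x)=e^{2\pi ix}$. For a finite nonempty set $X\subset\RR$, let $\widehat X(\theta)=(\#X)^{-1}\sum_{x\in X}e(\theta x)$. Lebesgue measure is denoted by $|\cdot|$.

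We begin with a standard consequence of Poisson summation. What matters is that its hypothesis does not involve the translate $g$.

\begin{lemma}\label{poisson}
There are absolute constants $C_1\ge1$ and $c_1>0$ with the following property. Suppose that
\begin{equation}\label{criterion}
\sum_{0\ne\xi\in\Lambda^*\cap B_r^*(1/a,1/b,1/c)}|\widehat X(\xi_0)|<c_1 .
\end{equation}
Then for every $g\in\RR^3$ there are $x\in X$ and $m\in\Lambda$ with $m+g+(x,0,0)\in C_1B_r(a,b,c)$.
\end{lemma}

\begin{proof}
Let $\phi\neq0$ be a real Schwartz function on $\RR^3$ whose Fourier transform is supported in $[-\frac12,\frac12]^3$. Put $\psi(z)=(C_1^2-z_0^2-z_1^2-z_2^2)\phi(z)^2$, with $C_1\geq1$ so large that $\widehat\psi(0)>0$. Then $\psi\le0$ outside $[-C_1,C_1]^3$, and $\widehat\psi$ is supported in $[-1,1]^3$. Let $c_1=\widehat\psi(0)/\sup|\widehat\psi|$.

Sum $\psi(z_0/a,(z_1-rz_2)/b,z_2/c)$ over $z\in\Lambda+g+(x,0,0)$, and average over $x\in X$. By Poisson summation the result is
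\[
\frac{abc}{\det\Lambda}\sum_{\xi\in\Lambda^*}\widehat\psi\big(a\xi_0,\,b\xi_1,\,c(\xi_2+r\xi_1)\big)\,e(\xi\cdot g)\,\widehat X(\xi_0).
\]
By \eqref{criterion} this is positive. So one of the original terms is positive.
\end{proof}

To verify \eqref{criterion} we must discard the values of $r$ for which the dual lattice is very degenerate. Put $H=\eps^{-11}$. Call a triple $(A,V,W)$ of positive numbers \emph{admissible} if $W\le V$ and the ratio of any two of its entries is at most $2^{1/\eps^5}$. Let $G$ be the set of $r\in[0,1)$ such that $\Lambda^*\cap B_r^*(A,V,W)=\{0\}$ for every admissible triple with $AVW\le1/H$.

\begin{lemma}\label{good}
For small $\eps$ we have $|G|\ge7/8$. If $r\in G$ and $(A,V,W)$ is admissible, then every translate of $B_r^*(A,V,W)$ contains $O(H^2+AVW)$ points of $\Lambda^*$.
\end{lemma}

\begin{proof}
By Lemma \ref{dual}, the points $\xi\in\Lambda^*$ with $|\xi'|\le2U$ have coordinates $\xi_0$ that are $\gg U^{-2}$ apart. One of these points is the origin. Hence $O(AU^2)$ of the nonzero ones satisfy $|\xi_0|\le A$.

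Fix a triple with $W\le V$ and $AVW\le8/H$. Suppose that a nonzero $\xi\in\Lambda^*$ lies in $B_r^*(A,V,W)$ for some $r\in[0,1]$. Then $|\xi'|\le|\xi_1|+W$. If $|\xi_1|\le W$, then $|\xi_0||\xi'|^2\le32/H$, contrary to Lemma \ref{dual}. So $U/2<|\xi_1|\le U$ and $|\xi'|\le2U$ for some $U=2^{-j}V$ with $j\ge0$. Such a point lies in the box for a set of $r$ of measure at most $4W/U$. The set of $r$ for which the box contains a nonzero point of $\Lambda^*$ therefore has measure
\[
\ll\sum_{U}AU^2\cdot\frac WU\ll AVW\ll\frac1H .
\]
Given an admissible triple with $AVW\le1/H$, scale it so that $AVW=1/H$, and round its entries up to powers of $2$. Only $O(\eps^{-10})$ triples arise in this way. Hence $1-|G|\ll\eps^{-10}/H=\eps$.

For the second claim, taking differences reduces us to a box centered at the origin. Let $v=AVW$, and let $s_1\le s_2\le s_3$ be the successive minima of this box with respect to $\Lambda^*$. Since $r\in G$, we have $s_1^3v>1/H$. Minkowski's second theorem gives $s_1s_2s_3v\asymp1$. The number of lattice points in the box is $\ll\prod_i(1+1/s_i)$ (see \cite{BHW}), and this is
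\[
\ll1+s_1^{-2}+v\ll1+(Hv)^{2/3}+v\ll H^2+v .\qedhere
\]
\end{proof}

The next lemma says that, as $r$ runs over an interval meeting $G$, the coordinates $\xi_0$ of the dual points in the moving box are evenly spread.

\begin{lemma}\label{mean}
Let $I\subset[0,1]$ be an interval meeting $G$, and let $P$ be a positive integer. Suppose that $A,V,W,|I|,P$ all lie between $2^{-R}$ and $2^{R}$, where $R=\eps^{-5}/10$. Put
\[
v=AVW,\qquad D=V|I|/W,
\]
and assume that $D\ge4Hv$. Let $F:[-A,A]\to[0,1]$ be continuous, with $|F(\theta)-F(\theta')|\le\tau$ whenever $|\theta-\theta'|\le A/P$. Then
\[
\frac1{|I|}\int_I\ \sum_{0\ne\xi\in\Lambda^*\cap B_r^*(A,V,W)}F(\xi_0)\,dr\ll VW\int_{-A}^AF+v\tau+PH^{5/2}\Big(\frac vD\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Fix $r_0\in I\cap G$ and put $U_1=(4HA|I|)^{-1/2}$. Since $AW^2/|I|=v/D$, we have
\begin{equation}\label{U1}
\frac{W}{U_1|I|}=2\Big(\frac{Hv}{D}\Big)^{1/2}\le1 .
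\end{equation}
Suppose that $\xi\in B_r^*(A,V,W)$ for some $r\in I$, and that $|\xi_1|\le U$ with $U\ge U_1$. Then $|\xi_2+r_0\xi_1|\le W+U|I|\le2U|I|$, so
\[
\xi\in B_{r_0}^*(A,2U,2U|I|).
\]
All the triples used below have entries between $2^{-2R}$ and $2^{R+1}$, and so are admissible. For $U=U_1$ the product of the three entries is $1/H$. Therefore every nonzero $\xi$ occurring in the sum has $|\xi_1|>U_1$.

Now let $U=2^{-j}V>U_1$, and consider the points with $U/2<|\xi_1|\le U$. Each of them occurs for a proportion at most $4W/(U|I|)$ of the $r\in I$. Divide $[-A,A]$ into $2P$ intervals of length $A/P$. By Lemma \ref{good}, the number of our points with $\xi_0$ in one such interval is $O(H^2+AU^2|I|/P)$. The sum of the maxima of $F$ on these intervals is at most $2P$, and also at most $(P/A)\int F+2P\tau$. So these points contribute
\[
\ll\frac{PH^2W}{U|I|}+UW\Big(\int_{-A}^AF+A\tau\Big).
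\]
Sum over $U$ and use \eqref{U1}.
\end{proof}

Dyadic intervals will be taken half-open. Both stages of the construction use the following observation.

\begin{lemma}\label{marks}
Let $\rho_0>\rho_1>\dots>\rho_n$ be powers of $2$, and let $I_0\subset[0,1)$ be a dyadic interval of length $\rho_0$. Suppose that some dyadic subintervals of $I_0$ of lengths $\rho_1,\dots,\rho_n$ are marked. Assume that, whenever a dyadic subinterval of length $\rho_{k-1}$ meets $G$, the marked intervals of length $\rho_k$ fill at least a proportion $\eta$ of it. Then the points of $G\cap I_0$ lying in no marked interval form a set of measure at most $(1-\eta)^n\rho_0$.
\end{lemma}

\begin{proof}
Consider the dyadic subintervals of length $\rho_k$ that meet $G$ and are not contained in a marked interval. Their total length decreases by a factor of at least $1-\eta$ when we pass from $k-1$ to $k$.
\end{proof}

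\begin{proof}[Proof of Proposition \ref{cover}]
Let $C_2$ be a large constant, and put
\[
N=\lceil C_2\eps^{-2}\rceil,\qquad w_0=\lceil62\log_2(1/\eps)\rceil,\qquad w_1=\lceil100\,C_1\eps^{-1}w_0\log N\rceil,
\]
and $\delta_*=2^{-16Nw_1(w_1+1)}$. Note that $Nw_1^2\asymp\eps^{-4}\log^4(1/\eps)$. In each application of Lemma \ref{mean}, the parameters will lie between $2^{-20Nw_1^2}$ and $2^{20Nw_1^2}$. This is within the permitted range when $\eps$ is small.

Say that a pair $(r,x)$ of real numbers is \emph{covered} if some $m\in\Lambda$ satisfies
\begin{equation}\label{covered}
m_0+x\ge\delta_*,\qquad(m_0+x)(1+|m_1-rm_2|)(1+|m'|)\le C_3\eps .
\end{equation}
Here $C_3$ is a constant exceeding the implied constants in \eqref{hit1} and \eqref{hit2} below. Fix an integer $R_0$ such that $\Lambda+[-R_0,R_0)^3=\RR^3$. It suffices to find an interval $J$ of length at least $2^{-14Nw_1^2}$ such that every pair in $J\times[-R_0,R_0)$ is covered. Indeed, we may assume that $g=(x,g_1,g_2)\in[-R_0,R_0)^3$, and then $z=m+g$ has the required properties for a suitable $C_0$.

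\medskip
\noindent\emph{First stage.} For integers $w_0\le w\le w_1$ and $1\le k\le32N$, put
\[
L=2^w,\qquad\delta=2^{-16Nw(w-1)}L^{-k}.
\]
We call these numbers $\delta$ the \emph{scales}. There are at most $32Nw_1$ of them. Preceded by $\delta_0=2^{-16Nw_0(w_0-1)}$, they form a decreasing sequence ending at $\delta_*$, in which the term before $\delta$ is $L\delta$. We have
\begin{equation}\label{scales}
L\ge\eps^{-62},\qquad\delta\le\eps L^{-6Nw}.
\end{equation}

Fix a scale $\delta$ and a set $X\subset\{0,\delta,\dots,(L-1)\delta\}$ with $N$ elements. For $1\le n\le2Nw$, define $b,c>0$ by
\[
bc=\eps/\delta,\qquad c/b=L^{3n}.
\]
By \eqref{scales} we have $1\le b\le c$. Mark a dyadic interval of length $L^{-3n}$ in $[0,1)$ if it contains an $r$ for which \eqref{criterion} holds with $a=\delta$ and these $b,c,X$.

Let $I$ be a dyadic interval of length $L^{-3(n-1)}$ meeting $G$. Apply Lemma \ref{mean} with
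\[
(A,V,W)=(1/\delta,1/b,1/c),\qquad F=|\widehat X|,\qquad P=LN .
\]
Then $v=1/\eps$ and $D=L^3\ge4Hv$. Since $|\widehat X'|\le2\pi L\delta$, we may take $\tau=2\pi/N$. The function $\widehat X$ has period $A$ and mean square $1/N$, so $\int_{-A}^AF\le2AN^{-1/2}$. The mean over $I$ of the sum in \eqref{criterion} is therefore
\[
\ll\eps^{-1}N^{-1/2}+N\eps^{-28}L^{-1/2}\ll C_2^{-1/2}+C_2\eps .
\]
If $C_2$ is large and $\eps$ is small, the mean is at most $c_1/2$. Then \eqref{criterion} holds on at least half of $I$, so the marked intervals of length $L^{-3n}$ fill at least half of $I$. By Lemma \ref{marks}, the points of $G$ lying in no marked interval have measure at most $2^{-2Nw}$.

For each scale there are at most $L^N=2^{Nw}$ sets $X$, and
\[
\sum_{w\ge w_0}32N\cdot2^{Nw}\cdot2^{-2Nw}\le\frac18 .
\]
So there is a subset of $G$ of measure at least $3/4$ whose points lie in a marked interval for every pair $(\delta,X)$. Choose a dyadic interval $I_0$ of length $\rho_0=2^{-6Nw_1^2}$ in which this subset has density at least $3/4$. No marked interval is shorter than $I_0$. Hence, for every $(\delta,X)$, the interval $I_0$ is contained in a marked interval.

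Call a dyadic interval in $\RR$ \emph{alive} if it contains an $x$ such that $(r,x)$ is not covered for some $r\in I_0$. We claim that, for each scale $\delta$, a dyadic interval $[x_0,x_0+L\delta)$ contains fewer than $N$ alive intervals of length $\delta$.

Suppose not, and let $x_0+X$ be the set of left endpoints of $N$ of them. Take a marked interval for $(\delta,X)$ containing $I_0$. It has length $b/c$, and it contains a point $\tilde r$ at which \eqref{criterion} holds. Apply Lemma \ref{poisson} with $g=(x_0-(C_1+1)\delta,0,0)$. We obtain $x\in x_0+X$ and $m\in\Lambda$ with
\[
\delta\le m_0+x\le(2C_1+1)\delta,\qquad|m_1-\tilde rm_2|\le C_1b,\qquad|m_2|\le C_1c .
\]
For $r\in I_0$ we have $|r-\tilde r|\le b/c$, so $|m_1-rm_2|\le2C_1b$. Also $|m'|\le2C_1c$. Since $b,c\ge1$, every $\tilde x\in[x,x+\delta)$ satisfies $m_0+\tilde x\ge\delta_*$ and
\begin{equation}\label{hit1}
(m_0+\tilde x)(1+|m_1-rm_2|)(1+|m'|)\ll\delta bc=\eps .
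\end{equation}
Thus $[x,x+\delta)$ is not alive, a contradiction. The claim follows.

A dyadic interval containing an alive interval is itself alive. Applying the claim at each scale in turn, we see that the number of alive intervals of length $\delta_*$ in $[-R_0,R_0)$ is at most
\begin{equation}\label{alive}
2R_0\,\delta_0^{-1}N^{32Nw_1}\le\exp(33Nw_1\log N).
\end{equation}
Here we used that $w_0^2=o(w_1)$ as $\eps\to0$.

\medskip
\noindent\emph{Second stage.} Put $n_1=\lfloor8Nw_1^2/w_0\rfloor$ and $\rho_n=\rho_02^{-nw_0}$ for $1\le n\le n_1$. Then $\rho_n\ge2^{-14Nw_1^2}$. Fix one of the intervals $[x,x+\delta_*)$ counted in \eqref{alive}. We now mark a dyadic interval $I'\subset I_0$ of length $\rho_n$ if every pair in $I'\times[x,x+\delta_*)$ is covered.

Let $I\subset I_0$ be a dyadic interval of length $\rho_{n-1}$ meeting $G$. With a large constant $C_4$, put
\[
a=C_4\eps\rho_n,\qquad b=1/\eps,\qquad c=1/\rho_n .
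\]
Note that $a\ge\delta_*$. Apply Lemma \ref{mean} with $(A,V,W)=(1/a,1/b,1/c)$, $F=1$, $P=1$ and $\tau=0$. Here $v=1/C_4$ and $D=\eps2^{w_0}\ge\eps^{-61}$. The mean number of nonzero points of $\Lambda^*$ in the box is therefore $O(C_4^{-1}+\eps^3)$. We choose $C_4$ so that it is at most $1/4$ for small $\eps$.

The points within $C_1\rho_n/\eps$ of an endpoint of $I$ make up less than a quarter of $I$. So, for $r$ in a set of measure at least $|I|/2$, the box contains no nonzero point of $\Lambda^*$, and $r$ is farther than $C_1\rho_n/\eps$ from the endpoints. For such an $r$, apply Lemma \ref{poisson} with $X=\{0\}$ and
\[
g=(x,0,0)-(C_1+1)(a,rc,c).
\]
We obtain $m\in\Lambda$ with
\[
a\le m_0+x\le(2C_1+1)a,\qquad|m_1-rm_2|\le C_1b,\qquad c\le m_2\le(2C_1+1)c .
\]
The number $r^*=m_1/m_2$ is within $C_1b/c=C_1\rho_n/\eps$ of $r$, so it lies in $I$. Let $I'$ be the dyadic interval of length $\rho_n$ containing $r^*$. For $\tilde r\in I'$ we have $|m_1-\tilde rm_2|\le\rho_nm_2\le2C_1+1$. Also $|m'|=m_2\ll c$. Hence every $\tilde x\in[x,x+\delta_*)$ satisfies $m_0+\tilde x\ge\delta_*$ and
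\begin{equation}\label{hit2}
(m_0+\tilde x)(1+|m_1-\tilde rm_2|)(1+|m'|)\ll ac=C_4\eps .
\end{equation}
So $I'$ is marked.

We have shown that half of $I$ lies within $C_1\rho_n/\eps$ of a marked subinterval of length $\rho_n$. Each such neighborhood has length at most $3C_1\rho_n/\eps$. The marked subintervals therefore fill at least a proportion $\eps/(6C_1)$ of $I$. Since $n_1\ge4Nw_1^2/w_0$, Lemma \ref{marks} shows that the points of $G\cap I_0$ lying in no marked interval have measure at most
\[
\rho_0\exp\Big(-\frac{\eps n_1}{6C_1}\Big)\le\rho_0\exp(-66Nw_1\log N).
\]

Now sum this over the intervals counted in \eqref{alive}. The total is less than $\frac34\rho_0\le|G\cap I_0|$. So some $r\in I_0$ lies in a marked interval for each of them. Let $J$ be the dyadic interval of length $\rho_{n_1}$ containing $r$. Every pair in $J\times[-R_0,R_0)$ is covered, and the proposition follows.
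\end{proof}

We can now return to the field $K$ and prove the Main Theorem.

\begin{thm}\label{final}
For all sufficiently large $Q$ and all $\gamma_1,\gamma_2\in\RR$, there is an integer $q\in[\sqrt Q,Q]$ satisfying \eqref{main} and \eqref{range}. The constant $C$ and the threshold for $Q$ depend only on $\alpha_1,\alpha_2$.
\end{thm}

\begin{proof}
Put $T=\frac34\log Q$ and
\[
\eps=C_5\,\frac{\log\log T}{(\log T)^{1/4}} .
\]
For large $Q$ we have $\eps^{-4}\log^4(1/\eps)\le C_5^{-4}\log T$. Choose the constant $C_5$ so that the number $Z$ of Proposition \ref{cover} satisfies $2^{\kappa_1Z}\le\sqrt T$. Let $J$ be the interval given by that proposition. By Proposition \ref{units} there is a unit
\[
u=(e^t,e^{-t/2}h(y))\in\cU,\qquad y\in Y,\qquad r=r(y)\in J,\qquad|t-T|\le\sqrt T .
\]

We may assume that $0\le\gamma_i<1$. Let $\sigma\in\cA$ be the solution of $\ell_i(\sigma)=\gamma_i$ for $i=1,2$, so that $|\sigma|\ll1$. Apply Proposition \ref{cover} to the translate $M-u^{-1}(0,\sigma)$, and let $z$ be the resulting point. Then
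\[
T^{-1/2}\le z_0\ll1,\qquad|z'|\ll1/z_0 .
\]
Since $uM=M$, we have $uz=\mu-(0,\sigma)$ for some $\mu=q\omega_0+p_1\omega_1+p_2\omega_2\in M$. By \eqref{dictionary},
\[
q=e^tz_0+O(1),\qquad q\alpha_i-p_i-\gamma_i=e^{-t/2}\ell_i(h(y)z').
\]
In particular $q\asymp e^tz_0$ and $\log q=T+O(\sqrt T)$, so $\sqrt Q\le q\le Q$. Using \eqref{tilt} for $\ell_1$ and the trivial bound for $\ell_2$, we get
\[
q\,\|q\alpha_1-\gamma_1\|\,\|q\alpha_2-\gamma_2\|\ll z_0\,|z_1-rz_2|\,|z'|\ll\eps .
\]
This is \eqref{main}. Finally,
\[
q^{1/2}\|q\alpha_i-\gamma_i\|\ll z_0^{1/2}|z'|\ll z_0^{-1/2}\le T^{1/4},
\]
which gives \eqref{range} for large $Q$.
\end{proof}

\begin{rmk}
The transposed statement also holds. For large $Q$ and every $\gamma\in\RR$ there are integers $q_1,q_2$ with $|q_i|\le Q$, $0<\|q_1\alpha_1+q_2\alpha_2-\gamma\|\le Q^{-1/2}$ and
\[
(1+|q_1|)(1+|q_2|)\,\|q_1\alpha_1+q_2\alpha_2-\gamma\|\ll\frac{\log\log\log Q}{(\log\log Q)^{1/4}} .
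\]
To see this, exchange $M$ and $M^*$ in Section 2, and take $\beta=\omega_1'$. Lemma \ref{dual}, inequality \eqref{tilt} and Proposition \ref{units} remain valid. Assume that $0\le\gamma<1$, choose $u$ with $|t+T|\le\sqrt T$, and apply Proposition \ref{cover} to $M^*-u^{-1}(\gamma,0)$. Then $uz=\nu-(\gamma,0)$ with $\nu=q_0+q_1\alpha_1+q_2\alpha_2\in M^*$, and
\[
q_0+q_1\alpha_1+q_2\alpha_2-\gamma=e^tz_0,\qquad q_i=\Tr(\omega_i\nu)=e^{-t/2}\tr(\omega_i'h(y)z')+O(1).
\]
Since $e^{-t/2}\ge1$, the product is $\ll z_0(1+|z_1-rz_2|)(1+|z'|)\ll\eps$. The other two bounds follow from $t=-T+O(\sqrt T)$, $0<z_0\ll1$ and $|z'|\ll\sqrt T$.
\end{rmk}

\section{A Lower Bound}

We now show that the saving in \eqref{main} cannot exceed a power of $\log\log q$ as long as \eqref{range} is imposed, even with a larger power of $\log q$. The proof uses the method of Peres and Schlag \cite{PS}, which Bugeaud and Moshchevitin \cite{BM} applied to problems of Littlewood type.

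\begin{thm}\label{lower}
Let $1,\alpha_1,\alpha_2$ be a basis of a real cubic field, and let $B\ge1$. There exist $\gamma_1,\gamma_2\in\RR$ such that every sufficiently large integer $q$ with $\max_i\|q\alpha_i-\gamma_i\|\le q^{-1/2}(\log q)^B$ satisfies
\[
q\,\|q\alpha_1-\gamma_1\|\,\|q\alpha_2-\gamma_2\|\gg_B(\log\log q)^{-2}.
\]
\end{thm}

\begin{proof}
The norms of the nonzero elements of $M$ are bounded away from zero, so \eqref{dictionary} gives $\max_i\|q\alpha_i\|\gg q^{-1/2}$ for $q\ge1$. Hence the points $(q\alpha_1,q\alpha_2)$ with $1\le q<4^{j+1}$ are $\gg2^{-j}$ apart in $\mathbb{T}^2=\RR^2/\ZZ^2$.

Put $k_j=\lceil2B\log_2j\rceil$ and $\eps_j=c_2k_j^{-2}$, where $c_2>0$ is a small constant. We consider $j\ge j_0$, with $j_0$ large in terms of $B$ and $c_2$. In particular $\eps_j\ge2^{-k_j}$. For $4^j\le q<4^{j+1}$, let $X_q$ be the open set of $(\gamma_1,\gamma_2)\in\mathbb{T}^2$ such that
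\[
\max_i\|q\alpha_i-\gamma_i\|<2^{k_j-j},\qquad\|q\alpha_1-\gamma_1\|\,\|q\alpha_2-\gamma_2\|<\eps_j4^{-j}.
\]
Since $q^{-1/2}(\log q)^B<2^{k_j-j}$ and $k_j\asymp_B\log\log q$, it suffices to find a point lying in none of these sets.

Let $E_j$ be the union of the dyadic squares of side $2^{-j-2k_j}$ that meet some $X_q$ with $4^j\le q<4^{j+1}$. On the squares meeting a given $X_q$, the maximum above is at most $2^{k_j-j+1}$, and the product is at most
\[
(\eps_j+3\cdot2^{-k_j})4^{-j}\le4\eps_j4^{-j}.
\]
So these squares have total area $O(\eps_jk_j4^{-j})$. By the spacing of the points $(q\alpha_1,q\alpha_2)$, a dyadic square $\Delta$ of side at least $2^{k_j-j}$ meets them for only $O(4^j|\Delta|)$ values of $q$. If $c_2$ is small enough, it follows that
\begin{equation}\label{density}
|E_j\cap\Delta|\le\frac{|\Delta|}{32k_j}.
\end{equation}

Let $S_j$ be the complement of $E_{j_0}\cup\dots\cup E_j$, with $S_j=\mathbb{T}^2$ for $j<j_0$. We prove by induction that
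\begin{equation}\label{survive}
|S_j|\ge\Big(1-\frac1{16k_j}\Big)|S_{j-1}|\qquad(j\ge j_0).
\end{equation}
Since $k_j$ is nondecreasing, $S_{j-3k_j}$ is a disjoint union of dyadic squares of side at least $2^{k_j-j}$. For $j-3k_j<i<j$ we have $k_i\ge k_j/2$, so the induction hypothesis gives $|S_{j-1}|\ge\frac58|S_{j-3k_j}|$. By \eqref{density},
\[
|E_j\cap S_{j-1}|\le\frac{|S_{j-3k_j}|}{32k_j}\le\frac{|S_{j-1}|}{16k_j},
\]
which proves \eqref{survive}. The closures of the sets $S_j$ are therefore nested, nonempty and compact. A point in their intersection lies in none of the open sets $X_q$.
\end{proof}

\end{document}
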